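\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\BB}{{\mathcal B}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[subsection]{}

\begin{document}

\title{The least genus of a nonclassical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\begin{claim} (\emph{The main result})
Let $C$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field of characteristic $p>0$. It is called \emph{classical} if the Weierstrass gaps at its general point are $1,\dots,g$, as they always are in characteristic zero. By a theorem going back to F.~K.~Schmidt \cite{Sch}, the curve is classical if $p>2g-2$. So the least genus $\gamma(p)$ of a nonclassical curve in characteristic $p$ exceeds $p/2$. We show in Theorem~\ref{main} that this bound is asymptotically optimal:

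\medskip

{\em For each $\epsilon>0$, the primes $p$ such that
$$
\frac p2<\gamma(p)<\Big(\frac12+\epsilon\Big)p
$$
have density $1$ in the set of all primes.}

\medskip

In particular, the condition $p>2g-2$ cannot be replaced by $p>cg+c'$ for any constants $c<2$ and $c'$. We also prove that $\gamma(p)<3(p+1)/4$ for every prime $p\geq 11$, and we characterize the curves for which $p$ takes its largest possible value, $2g-3$; see Theorems~\ref{all} and~\ref{extremal}.
\end{claim}

\begin{claim} (\emph{Motivation})
The Wronskian of the canonical system vanishes identically exactly when the curve is nonclassical. Schmidt discovered such curves and developed a theory of Weierstrass points that includes them. It was extended to arbitrary linear systems by Laksov \cite{La} and by St\"ohr and Voloch \cite{SV}, among others. In that generality, a linear system of degree $d$ is classical if $p>d$. This cannot be improved, as the pencil spanned by $1$ and $x^p$ on the projective line shows. But that example says nothing about the canonical system, which is complete and special. Thus one is led to ask how large $p$ can really be for a nonclassical curve of genus $g$.

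Komiya \cite{Ko} determined the nonclassical curves of genus 3 and 4. Among them are curves with $(g,p)=(3,3)$ and $(4,5)$. Garcia and Viana \cite{GVi} studied the nonclassical curves $y^q+y=x^m$, where $q$ is a power of $p$ and $m\geq 3$ divides $q+1$. These have genus $(m-1)(q-1)/2$, so they satisfy $p\leq g+1$, which is only about half of what Schmidt's theorem allows.

The closest work to ours is that of Fuhrmann, Garcia and Torres \cite{FGT} on maximal curves over $\FF_{q^2}$. They showed that such a curve is nonclassical if the divisor $(q+1)P_0$ is special, where $P_0$ is a rational point; see \cite{FGT}, Prop.~1.7. They also gave two examples of nonclassical maximal curves with $g<q-1$. Classical maximal curves were then studied in \cite{GT}. In a related direction, Garcia and Voloch \cite{GVo} and Arakelian and Borges \cite{AB} studied the Fermat curves that are nonclassical with respect to conics and cubics. For quintics and sextics, respectively, these are the canonical systems. As far as we know, it had not been decided whether the constant 2 in Schmidt's bound is optimal.
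\end{claim}

\begin{claim} (\emph{Method and scope})
The curves we use are well-known quotients of the Hermitian curve (see \cite{GSX}), and the reason they are nonclassical is the one found in \cite{FGT}. The point is that one can make $(p+1)P_0$ special while keeping the genus close to $p/2$. We observe that on the curve $x^n+y^m=1$, where $m$ and $n$ divide $p+1$, this divisor is special as soon as its degree is at most $2g-2$. Hence it is enough that $p+1$ have two nonconsecutive divisors whose ratio is close to~1. For almost all $p$, these are supplied by the theorem of Maier and Tenenbaum \cite{MT} on close divisors of integers.

The construction also applies when the characteristic is fixed. It yields, for each $p$ and each $\epsilon>0$, curves of arbitrarily large genus $g$ on which every point has a gap larger than $(2-\epsilon)g$; see Theorem~\ref{fixed}.

Two questions are not settled here. We do not know whether $\gamma(p)/p$ tends to $1/2$ along the sequence of \emph{all} primes. Also, Theorem~\ref{values} gives $\gamma(p)=(p+3)/2$ for the prime values of three quadratic polynomials, but it is not known that there are infinitely many such primes.
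\end{claim}

\begin{claim} (\emph{Layout})
Section 2 recalls what we need about gaps, Hermitian curves and divisors of integers. The curves are constructed in Section 3. Section 4 contains the estimates for $\gamma(p)$, and Section 5 treats the case $p=2g-3$.
\end{claim}

\section{Preliminaries}

\begin{claim}\label{orders} (\emph{Orders and gaps})
We work over an algebraically closed field $k$ of characteristic $p>0$, and $q>1$ always denotes a power of $p$. Curves are smooth, projective and connected. The curve given by an affine equation is the smooth projective model of that equation.

Let $C$ be a curve of genus $g\geq 2$, and $K$ a canonical divisor. The nonzero regular differentials have $g$ distinct orders of vanishing at a point $P$. Adding 1 to these gives the \emph{gaps} at $P$. For all but finitely many $P$ the orders form the same sequence,
$$
0=\varepsilon_0<\varepsilon_1<\dots<\varepsilon_{g-1},
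$$
whose terms we call the \emph{generic orders}. By semicontinuity, $\varepsilon_{g-1}\geq a$ if and only if $h^0(K-aP)>0$ for every $P\in C$. The curve is nonclassical if and only if $\varepsilon_{g-1}\geq g$. In particular:
\begin{equation}\label{crit}
\text{if $g\leq q$ and $h^0(K-qP)>0$ for every $P$, then $C$ is nonclassical.}
\end{equation}
\end{claim}

\begin{claim}\label{schmidt} (\emph{Schmidt's bound})
If $\varepsilon$ is a generic order and $\binom{\varepsilon}{\mu}$ is not divisible by $p$, then $\mu$ is a generic order; see \cite{SV}, Cor.~1.9. In particular:
\begin{equation}\label{padic}
\text{if $\varepsilon$ is a generic order and $p\nmid\varepsilon$, then so is $\varepsilon-1$.}
\end{equation}
So, if all generic orders are less than $p$, they are $0,\dots,g-1$. Thus a nonclassical curve has $\varepsilon_{g-1}\geq p$.

On the other hand, $\varepsilon_{g-1}\leq 2g-3$. Otherwise $(2g-2)P\sim K$ for every $P$, whereas the Jacobian has only finitely many points of order dividing $2g-2$. It follows that $p\leq 2g-3$ for a nonclassical curve, that is,
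\begin{equation}\label{lower}
\gamma(p)\geq\frac{p+3}{2}.
\end{equation}
\end{claim}

\begin{claim}\label{herm} (\emph{Hermitian curves})
Let $(a_{ij})$ be an invertible $3\times3$ matrix, and $\HH$ the smooth plane curve of degree $q+1$ with equation $\sum a_{ij}x_ix_j^q=0$. Let $R=(r_0:r_1:r_2)\in\HH$. In a standard affine chart containing $R$ we have, on $\HH$,
$$
\sum a_{ij}x_ir_j^q=-\sum a_{ij}x_i(x_j-r_j)^q.
$$
The left-hand side is a nonzero linear form, and the right-hand side vanishes at $R$ to order at least $q$. Thus there is a line cutting on $\HH$ a divisor of the form $qR+R'$.

We use two such curves, each with a point $R_0$ for which $(q+1)R_0$ is a line section:
\begin{enumerate}[(a)]
\item\label{ha} $u^{q+1}+v^{q+1}=1$, with $R_0=(0,1)$ and the line $v=1$;
\item\label{hb} $v^{q+1}=u^q+u$, with its point at infinity $R_0$ and the line at infinity.
\end{enumerate}

Let $\pi\colon\HH\to C$ be a nonconstant map from either of them to a curve, and set $P_0:=\pi(R_0)$. Since $\pi$ is surjective and $\pi_*$ preserves linear equivalence, for each $P\in C$ there is $P'\in C$ such that
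\begin{equation}\label{fund}
qP+P'\sim(q+1)P_0.
\end{equation}

Recall that a curve of genus $g$ over $\FF_{q^2}$ is \emph{maximal} if it has $q^2+1+2gq$ rational points. Relation \eqref{fund} holds on every maximal curve, with $P_0$ a rational point and $P'$ the image of $P$ under the Frobenius endomorphism; see \cite{FGT}, Cor.~1.2.
\end{claim}

\begin{claim}\label{nt} (\emph{Divisors of integers})
Besides the prime number theorem for arithmetic progressions, we use the following three results. Densities are natural densities.
\begin{enumerate}[(i)]
\item\label{mt} (Maier--Tenenbaum \cite{MT}.) For each $\epsilon>0$, the positive integers having two divisors $j,m$ with $j<m\leq(1+\epsilon)j$ have density 1.
\item\label{de} (Davenport--Erd\H{o}s \cite{DE}.) For a set $\BB$ of positive integers, let $M(\BB)$ be the set of positive integers divisible by some element of $\BB$. The lower density of $M(\BB)$ is the supremum of the densities of $M(\BB')$ over the finite subsets $\BB'\subseteq\BB$.
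\item\label{lin} (Linnik, Heath-Brown \cite{HB}.) There is an absolute constant $c$ such that each invertible residue class modulo any integer $Q\geq 2$ contains a prime at most $cQ^{11/2}$.
\end{enumerate}
\end{claim}

\section{Curves of Fermat type}

\begin{proposition}\label{fermat}
Let $m,n\geq 2$ be divisors of $q+1$, and $d:=\gcd(m,n)$. Let $C$ be the curve $x^n+y^m=1$, and $g$ its genus. Let $r$ be the number of pairs $(a,b)$ of positive integers such that
$$
am+bn<mn-(q+1).
$$
Then the following statements hold:
\begin{enumerate}[(i)]
\item\label{fi} $2g-2=mn-m-n-d$.
\item\label{fii} $h^0(K-qP)=r$ for every $P\in C$.
\item\label{fiii} $r>0$ if and only if $2g-2\geq q+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $p\nmid mn$, the affine curve is smooth. It is irreducible because $1-x^n$ has simple roots. There are $d$ points at infinity, and at each of them $x$ and $y$ have poles of orders $m/d$ and $n/d$, respectively. The differential $\omega:=dx/y^{m-1}$ has neither zeros nor poles on the affine curve. For positive integers $a$ and $b$, the differential
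$$
\omega_{a,b}:=x^{a-1}y^{b-1}\omega
$$
has order
\begin{equation}\label{ord}
\frac{mn-am-bn}{d}-1
\end{equation}
at each point at infinity. Taking $a=b=1$ we get \eqref{fi}.

Set $j:=(q+1)/n$. The formulas $x=u^j$ and $y=v^{(q+1)/m}$ define a map onto $C$ from the curve \eqref{ha} of Subsection~\ref{herm}. Hence \eqref{fund} holds with $P_0=(0,1)$. Let $E$ be the divisor of poles of $y$. The divisor of $y-1$ is $nP_0-E$, and thus $(q+1)P_0\sim jE$. These two divisors have disjoint supports, so $|jE|$ has no base points. By \eqref{fund} and the Riemann--Roch theorem,
$$
h^0(K-qP)=h^0(K-jE+P')=h^0(K-jE)
$$
for every $P\in C$.

Let $W$ be the space of differentials whose divisor is at least $jE$. The differentials regular on the affine curve have as basis the $\omega_{a,b}$ with $a\geq 1$ and $1\leq b\leq m$. The group $\mu_n\times\mu_m$ acts on $C$ by scaling $x$ and $y$. It preserves $E$, and its order is prime to $p$, so $W$ is spanned by eigenvectors. An eigenvector is a linear combination of basis elements with the same $b$. By \eqref{ord}, these have distinct orders at each point at infinity. So the combination lies in $W$ only if each of its terms does. Thus $W$ is spanned by the basis elements it contains.

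Now, $\omega_{a,b}\in W$ if and only if the number \eqref{ord} is at least $jn/d$, that is,
$$
mn-am-bn-(q+1)\geq d.
$$
The left-hand side is a multiple of $d$, so the inequality holds if and only if that side is positive. It also forces $b<m$. This proves \eqref{fii}.

Finally, $r>0$ if and only if the last inequality holds for $a=b=1$. By \eqref{fi}, this is \eqref{fiii}.
\end{proof}

\begin{proposition}\label{gaps}
In the situation of Proposition~\ref{fermat}, assume that $q=p$ and $2\leq g\leq p$. Then the gaps at a general point of $C$ are
$$
1,\dots,g-r\quad\text{and}\quad p+1,\dots,p+r.
$$
Moreover, $C$ is nonclassical if and only if $p\leq 2g-3$.
\end{proposition}

\begin{proof}
By Proposition~\ref{fermat}, exactly $r$ generic orders are at least $p$. All of them are less than $2p$, because $g\leq p$. By \eqref{padic}, the generic orders less than $p$ are $0,\dots,g-r-1$, and the others are $p,\dots,p+r-1$. As $g\leq p$, the curve is nonclassical if and only if $r>0$, which is equivalent to $2g-2\geq p+1$.
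\end{proof}

\begin{lemma}\label{two}
Let $j$ and $m$ be positive divisors of $q+1$ such that
$$
j+2\leq m\leq 2j+1\quad\text{and}\quad jm<q+1.
$$
Then there is a nonclassical curve such that $h^0(K-qP)>0$ for each of its points $P$, and whose genus $g$ satisfies
$$
q+3\leq 2g<\frac{m-1}{j}(q+1).
$$
\end{lemma}

\begin{proof}
Set $n:=(q+1)/j$. Then $n>m$. Apply Proposition~\ref{fermat} to $m$ and $n$. Since
$$
mn-m-n-(q+1)=(m-1-j)n-m\geq n-m>0,
$$
we have $r>0$. Hence $2g\geq q+3$, and $h^0(K-qP)>0$ for every $P$. Furthermore,
$$
2g=(m-1)(n-1)+1-d<(m-1)n=\frac{m-1}{j}(q+1).
$$
As $m-1\leq 2j$, we get $g\leq q$. So the curve is nonclassical by \eqref{crit}.
\end{proof}

The next family uses a divisor of $q-1$ as well. It is needed only for Theorem~\ref{all}.

\begin{proposition}\label{split}
Let $m\geq 2$ be a divisor of $q+1$, and $n$ a positive divisor of $q-1$. Assume that $w:=(q-1)/n$ is prime to $m$, and let $e$ be the integer with $0<e<m$ and $we\equiv 1\pmod m$. Then $2e\equiv-n\pmod m$, and the curve
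$$
y^m=x^e(x^n+1)
$$
has genus $g=n(m-1)/2$. It is nonclassical if $g\leq q$ and
\begin{equation}\label{cond}
n(m-1)-e-1\geq q+1.
\end{equation}
\end{proposition}

\begin{proof}
Call the curve $C$. Modulo $m$ we have $n\equiv ewn=e(q-1)\equiv-2e$. So both $e$ and $e+n$ are prime to $m$. Thus $x$ is a tame cover of degree $m$, totally ramified over $0$, over $\infty$ and over the $n$ roots of $x^n+1$, and unramified elsewhere. By the Hurwitz formula, $2g=n(m-1)$.

Write $we=1+mt$. On the curve \eqref{hb} of Subsection~\ref{herm}, the functions $x=u^w$ and $y=u^tv^{(q+1)/m}$ satisfy
$$
y^m=u^{1+mt}(u^{q-1}+1)=x^e(x^n+1).
$$
Hence \eqref{fund} holds on $C$, with $P_0$ the point over $\infty$.

Consider the differential
$$
\frac{y\,dx}{x(x^n+1)}.
$$
It has order $e-1\geq 0$ at the point over $0$, and order zero at all the other points different from $P_0$. So its order at $P_0$ is $2g-2-(e-1)$, which is the left-hand side of \eqref{cond}. If \eqref{cond} holds, then $h^0(K-(q+1)P_0)>0$, and \eqref{fund} yields $h^0(K-qP)>0$ for every $P$. Now apply \eqref{crit}.
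\end{proof}

\section{The least genus}

We first pass from close divisors of integers to close divisors of $p+1$. A general principle for transfers of this kind was proved by Ford \cite{Fo}; here a comparison of densities is enough.

\begin{lemma}\label{density}
Let $\epsilon>0$. The primes $p$ for which $p+1$ has positive divisors $j$ and $m$ such that
$$
j+2\leq m\leq(1+\epsilon)j\quad\text{and}\quad jm<p+1
$$
have density $1$ in the set of all primes.
\end{lemma}

\begin{proof}
Let $\BB$ be the set of least common multiples of the pairs $(j,m)$ of positive integers with $j+2\leq m\leq(1+\epsilon)j$.

We claim that $M(\BB)$ has density 1. Let $t\geq 1/\epsilon$ be an integer. By item \eqref{mt} of Subsection~\ref{nt}, each $N$ outside a set of density zero has divisors $j,m$ with $j<m\leq(1+1/t)j$. If such an $N$ is not in $M(\BB)$, then $m=j+1$. In this case $j\geq t$ and $j(j+1)$ divides $N$. The number of $N\leq X$ with such a divisor is at most
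$$
\sum_{j\geq t}\frac{X}{j(j+1)}=\frac Xt.
$$
Since $t$ may be arbitrarily large, the claim follows.

Let $\eta>0$. By item \eqref{de} of Subsection~\ref{nt}, there is a finite subset $\BB'\subseteq\BB$ such that $M(\BB')$ has density greater than $1-\eta$. Let $Q=\prod\ell^{a_\ell}$ be the prime factorization of the least common multiple of the elements of $\BB'$. For a residue class $N$ modulo $Q$, let $v_\ell(N)$ be the exponent of $\ell$ in $\gcd(N,Q)$. Whether $N$ is divisible by an element of $\BB'$ depends only on the $v_\ell(N)$, and this property is preserved when they increase.

We compare two probability distributions. In the first, $N$ is uniform among all classes modulo $Q$. In the second, $N-1$ is uniform among the invertible classes. In both cases the $v_\ell(N)$ are independent, by the Chinese remainder theorem. For $1\leq i\leq a_\ell$, the probabilities that $v_\ell(N)\geq i$ are, respectively,
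$$
\frac1{\ell^i}\qquad\text{and}\qquad\frac1{\ell^{i-1}(\ell-1)}.
$$
The second is the larger. Thus, replacing the first distribution of $v_\ell$ by the second, one prime $\ell$ at a time, we never decrease the probability that $N$ is divisible by an element of $\BB'$. So this probability exceeds $1-\eta$ for the second distribution as well.

By the prime number theorem for arithmetic progressions, the primes $p$ with $p+1\in M(\BB')$ have density greater than $1-\eta$. For each of them $p+1$ has divisors $j,m\leq Q$ with $j+2\leq m\leq(1+\epsilon)j$, and $jm<p+1$ as soon as $p\geq Q^2$. As $\eta$ is arbitrary, the lemma is proved.
\end{proof}

\begin{theorem}\label{main}
The following statements hold:
\begin{enumerate}[(i)]
\item\label{maini} For each $\epsilon>0$, the primes $p$ such that
$$
\frac{p+3}2\leq\gamma(p)<\Big(\frac12+\epsilon\Big)p
$$
have density $1$ in the set of all primes.
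\item\label{mainii} There is a constant $c$ such that $\gamma(p)\leq p/2+cp^{10/11}$ for infinitely many primes $p$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound in \eqref{maini} is \eqref{lower}. For the upper bound we may assume $\epsilon\leq 1$. Let $p$, $j$ and $m$ be as in Lemma~\ref{density}. Then Lemma~\ref{two} applies with $q=p$, and gives
$$
\gamma(p)<\frac{(1+\epsilon)(p+1)}2.
$$
The right-hand side is less than $(1/2+\epsilon)p$ for large $p$. This proves \eqref{maini}.

For each integer $j\geq 1$, let $p$ be the least prime congruent to $-1$ modulo $2j(j+2)$. Then $p$ tends to infinity with $j$. By item \eqref{lin} of Subsection~\ref{nt}, we have $p\leq c_1j^{11}$ for an absolute constant $c_1$. Lemma~\ref{two} applies with $q=p$ and $m=j+2$, and gives
$$
\gamma(p)<\frac{p+1}2+\frac{p+1}{2j}.
$$
Since $j\geq(p/c_1)^{1/11}$, statement \eqref{mainii} follows.
\end{proof}

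\begin{theorem}\label{all}
For every prime $p\geq 11$ we have $\gamma(p)<3(p+1)/4$.
\end{theorem}

\begin{proof}
If $p\equiv 3\pmod 4$, apply Lemma~\ref{two} with $q=p$, $j=2$ and $m=4$. If $p=17$, apply Proposition~\ref{gaps} with $m=n=6$, which gives a nonclassical curve of genus 10.

For the remaining primes apply Proposition~\ref{split}, with $q=p$ and with $m$ and $n$ chosen as follows:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c|c}
 & n & m & e & g & n(m-1)-e-p-2\\ \hline
p\equiv 1\ (12) & 3 & (p+1)/2 & (m-3)/2 & 3(p-1)/4 & (m-5)/2\\
p\equiv 5\ (24) & 4 & (p+1)/3 & m/2-2 & 2(p-2)/3 & m/2-3\\
p\equiv 17\ (24) & 8 & (p+1)/6 & m-4 & 2(p-5)/3 & m-5
\end{array}
$$
In the three rows $p$ is at least 13, 29 and 41, respectively. So $m\geq 7$. The greatest common divisor of $m$ and $w=(p-1)/n$ divides 2. It equals 1, because $m$ is odd in the first and third rows and $w$ is odd in the second. The value of $e$ is determined by the conditions $0<e<m$, $\gcd(e,m)=1$ and $2e\equiv-n\pmod m$. The last column is nonnegative, so \eqref{cond} holds. Finally, $g<3(p+1)/4\leq p$ in each row.
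\end{proof}

\begin{theorem}\label{fixed}
Fix a prime $p$ and a real number $\epsilon>0$. There are curves of arbitrarily large genus $g$ in characteristic $p$ on which every point has a gap larger than $(2-\epsilon)g$.
\end{theorem}

\begin{proof}
Let $s$ be a power of $p$. Set $q:=s^{105}$ and
$$
j:=(s^2-s+1)(s^4-s^3+s^2-s+1),\qquad m:=\frac{s^7+1}{s+1}.
$$
The two factors of $j$ are the values at $s$ of two distinct cyclotomic factors of $X^{15}+1$. So $j$ divides $s^{15}+1$, and hence both $j$ and $m$ divide $q+1$. Also,
$$
m-j=s(s-1)^2(s^2+1).
$$
Thus $m/j$ tends to 1 as $s$ grows, and the hypotheses of Lemma~\ref{two} hold for large $s$. The curve given by that lemma has genus $g\geq(q+3)/2$. Each of its points has a gap which is at least $q+1$, and $q+1>2gj/(m-1)$.
\end{proof}

\section{Extremal curves}

\begin{theorem}\label{extremal}
Let $C$ be a curve of genus $g$ in characteristic $p=2g-3$. Then $C$ is nonclassical if and only if it is obtained by base change from a maximal curve over $\FF_{p^2}$ having a rational point $P_0$ with $K\sim(p+1)P_0$.
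\end{theorem}

\begin{proof}
Since $p$ is prime, $3\leq g\leq p$. If $C$ is as described, then $h^0(K-pP)>0$ for every $P$ by \eqref{fund}, and $C$ is nonclassical by \eqref{crit}.

Conversely, assume that $C$ is nonclassical. By Subsection~\ref{schmidt} we have $\varepsilon_{g-1}\geq p$. So the divisor class $K-pP$, which has degree 1, is effective for every $P$. Since $C$ is reduced and embeds in $\text{Pic}^1(C)$, there is a morphism $\psi\colon C\to C$ such that
\begin{equation}\label{psi}
K\sim pP+\psi(P)\quad\text{for every $P\in C$.}
\end{equation}
It follows that $\psi_*$ is multiplication by $-p$ on the Jacobian. In particular, $\psi$ is not constant. The dual endomorphism $\psi^*$ is multiplication by $-p$ as well. Since $\psi_*\psi^*$ is multiplication by $\deg\psi$, we get $\deg\psi=p^2$.

Factor $\psi$ as an iterated relative Frobenius map $C\to C'$ followed by a separable map $C'\to C$. Both curves have genus $g\geq 2$, so the second map is an isomorphism, by the Hurwitz formula. Thus, up to an isomorphism of the target, $\psi$ is the relative Frobenius map of degree $p^2$.

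Let $L$ be the tricanonical bundle of $C$. Its formation commutes with base change. So there is an isomorphism $\psi^*L\cong L^{\otimes p^2}$ under which $\psi^*$ maps $H^0(L)$ bijectively onto the set of $p^2$-th powers of sections of $L$. Then
$$
s\longmapsto(\psi^*)^{-1}(s^{p^2})
$$
is a bijective $p^2$-linear map of $H^0(L)$ to itself. Since $k$ is algebraically closed, Lang's theorem gives a basis $s_0,\dots,s_N$ of $H^0(L)$ fixed by this map. In the embedding of $C$ defined by this basis, $\psi$ raises the coordinates to the power $p^2$. Thus $C$ is defined over $\FF_{p^2}$, with Frobenius endomorphism $\psi$.

Since $\psi_*=-p$, the trace formula shows that $C$ has $p^2+1+2gp$ rational points. So $C$ is maximal. If $P_0$ is any of these points, \eqref{psi} gives $K\sim(p+1)P_0$.
\end{proof}

\begin{theorem}\label{values}
Let $p$ be a prime of one of the forms
$$
d^2-3d-1,\qquad 2d^2-4d-1,\qquad 6d^2-6d-1,
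$$
where $d\geq 2$ is an integer. Then $\gamma(p)=(p+3)/2$. In particular, this holds for $p=3,5,11,17,29,47,53,71$.
\end{theorem}

\begin{proof}
In the three cases let $(m,n)$ be $(d,d)$, $(d,2d)$ and $(2d,3d)$, respectively. Then $\gcd(m,n)=d$, and $mn-m-n-d$ equals
$$
d(d-3),\qquad 2d(d-2),\qquad 6d(d-1),
$$
respectively. In each case this number is $p+1$, and it is divisible by both $m$ and $n$. By Proposition~\ref{fermat}, the curve $x^n+y^m=1$ has genus $g=(p+3)/2$. In particular, $p$ is odd and $3\leq g\leq p$. The curve is nonclassical by Proposition~\ref{gaps}, and \eqref{lower} shows that its genus is the least possible.
\end{proof}

\end{document}
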